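\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Entanglement in the Rydberg series of helium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from the exact non-relativistic Hamiltonian, we derive the law by which orbital entanglement decays along every singlet and triplet Rydberg series of helium and of its positive isoelectronic ions. We prove that the one-electron von Neumann entropy is $1+(3b\log_2n+c)/n^3+O(n^{-4}\log n)$, with $b>0$, and that it is strictly decreasing for large principal quantum number $n$. At large angular momentum we obtain a closed formula, uniform in $n$.
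\end{abstract}

\section{Introduction}

Entanglement has become a standard way to describe electron correlation in atoms and molecules~\cite{tichy}, and helium is the natural system on which to test it. Since electrons are identical, part of the entropy of one electron is due to exchange symmetry alone. In a highly excited state this part is almost the whole entropy. The interesting quantity is then a small difference, which is increasingly hard to compute as the outer electron moves away.

The linear entropy of low-lying states was computed in Ref.~\cite{dehesa}. Benenti, Siccardi and Strini~\cite{bss} computed the von Neumann entropy $S$ of the orbital wavefunction for the $1sns$ states with $n\le7$, and proposed $E=|S-1|$ as an estimate of the entanglement of the excited states. They found that $E$ decreases with $n$, and fitted it by $0.19\,n^{-4.41}$ for singlets and by $0.040\,n^{-3.19}$ for triplets. Later work provided benchmark values~\cite{linho} and longer series~\cite{linlinho}, and a conference abstract reports calculations up to $n=15$ aimed at the asymptotic behaviour~\cite{damop}. Bell-like states near the ionization threshold were also seen in a one-dimensional model~\cite{carlier}. All these studies are numerical. The rigorous results known to us concern a fixed eigenstate, whose reduced density matrix has infinite rank~\cite{friesecke} and eigenvalues with a power-law tail~\cite{sobolev,fournais}. To our knowledge, no law has been derived for the dependence of the entanglement on $n$.

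In this paper we derive such a law, with no basis truncation and no expansion in the interaction. For every nuclear charge $Z>1$, every angular momentum $L$ and both spins, we prove that
\begin{equation}
E=\frac{3b\log_2n+c}{n^3}+O\!\left(\frac{\log n}{n^4}\right),\qquad b>0 .
\label{eq:intro}
\end{equation}
The constants, and the whole limiting entanglement spectrum, are determined by one solution of the Schr\"odinger equation at the ionization threshold. The decay with energy observed in Ref.~\cite{bss} is thereby proved for all large $n$, but neither fitted exponent is the asymptotic one. Moreover, the singlet entropy, which is below $1$ for all the states computed in Refs.~\cite{bss,linho}, must eventually exceed $1$. For large $L$ we evaluate the entanglement explicitly. In particular, for circular states it decays as $n^{-8}\log n$.

\section{Entanglement of helium bound states}

In atomic units the Hamiltonian is
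\begin{equation}
H=h^{(1)}+h^{(2)}+V,\qquad h=-\frac12\Delta-\frac Zr,\qquad V=\frac1{r_{12}} .
\end{equation}
We allow any real $Z>1$ and set $\zeta=Z-1$. The ground state of $h$ is $\phi=(Z^3/\pi)^{1/2}e^{-Zr}$, and its energy $\Sigma=-Z^2/2$ is the first ionization threshold. By a bound state we mean an eigenstate of $H$ with energy below $\Sigma$. We write this energy as
\begin{equation}
\Sigma+\eps,\qquad \eps=-\frac{\kappa^2}2,\qquad \kappa=\frac\zeta\nu ,
\end{equation}
which defines the effective quantum number $\nu$.

A \emph{sector} is specified by the angular momentum quantum numbers $L,M$, the parity $(-1)^L$, and the exchange symmetry $\sigma$ of the orbital wavefunction $\Psi$, with $\sigma=1$ for singlets and $\sigma=-1$ for triplets. We shall see that the opposite parity has no bound states. The levels of a sector are numbered upwards, with multiplicity, by $n=L+1,L+2,\dots$, except that the ${}^3S$ series starts at $n=2$.

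Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\rho_1={\rm Tr}_2|\Psi\ra\la\Psi|$. The von Neumann and linear entropies are
\begin{equation}
S=-\sum_k\lambda_k\log_2\lambda_k,\qquad S_{\rm lin}=1-\sum_k\lambda_k^2 .
\end{equation}
Without interaction, a singly excited state has $\lambda_1=\lambda_2=\frac12$ and $S=1$. Following Ref.~\cite{bss}, we therefore put $E=|S-1|$ for the excited states. Our results concern $S$ and $S_{\rm lin}$ themselves, so they also apply to other conventions for subtracting the exchange contribution.

The interaction changes the spectrum in two ways. It moves weight out of the two leading eigenvalues, and it splits them. We measure these effects by
\begin{equation}
p=\sum_{k\ge3}\lambda_k,\qquad d=\frac{\lambda_1-\lambda_2}2 .
\end{equation}
Let $S_*$ be the entropy of the distribution $(\lambda_{k+2}/p)_{k\ge1}$, and let $H_2$ be the binary entropy. Then $S=H_2(p)+(1-p)H_2\big(\frac12+\frac d{1-p}\big)+pS_*$. For small $p$ and $d$ this gives
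\begin{equation}
\begin{split}
S&=1+p\Big[\log_2\frac ep+S_*-1\Big]-2d^2\log_2e+O(p^2+d^4),\\
S_{\rm lin}&=\tfrac12+p-2d^2+O(p^2).
\end{split}
\label{eq:expansion}
\end{equation}
Our task is to determine $p$, $d$ and $S_*$.

\section{Method}
\label{sec:method}

We first reduce the problem exactly to an equation for one electron, by Feshbach's projection method~\cite{feshbach}. For its use at many-body thresholds, see Ref.~\cite{skibsted}.

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the state, and $X\asymp Y$ if also $Y\lesssim X$. In this section the constants depend only on $Z$ and on the weight index $s$, unless stated otherwise. Let $\la r\ra=(1+r^2)^{1/2}$, and let $L^2_s$ be the space with norm $\|f\|_s=\|\la r\ra^sf\|$. For two-electron functions the weight is $\la X\ra=(1+r_1^2+r_2^2)^{1/2}$.

Let $P=|\phi\ra\la\phi|$, $Q=1-P$ and $\Pi=Q\otimes Q$. On the range of $\Pi$ both electrons are excited, so $\Pi H\Pi\ge-Z^2/4=\Sigma+Z^2/4$ there. Hence
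\[
R(\eps)=(\Pi H\Pi-\Sigma-\eps)^{-1}
\]
is bounded on this range for all $\eps\le0$. States of parity $(-1)^{L+1}$ lie in this range, and so are never bound. Every function in a sector has a unique decomposition
\begin{equation}
\Psi=\Phi[f]+w,\qquad \Phi[f]=\frac{\phi\otimes f+\sigma f\otimes\phi}{\sqrt2},\qquad w=\Pi\Psi ,
\end{equation}
where $f$ has angular part $Y_{LM}$, and $f\perp\phi$ if $\sigma=-1$.

Let $J=1/r-(Z+1/r)e^{-2Zr}$ be the potential of the charge density $\phi^2$, and let $K$ be the exchange operator, with kernel $\phi(x)\phi(y)/|x-y|$. Define
\begin{equation}
\begin{split}
Tf&=\Pi V\Phi[f],\\
U(\eps)&=\sigma K+\Big[\sigma(\Sigma-\eps)+\frac{1-\sigma}2\Big]P-T^*R(\eps)T,\\
F(\eps)&=h+J-\eps+U(\eps).
\end{split}
\end{equation}
Completing the square, we find
\begin{equation}
\la\Psi,(H-\Sigma-\eps)\Psi\ra=\la f,Ff\ra+\la w+RTf,\,R^{-1}(w+RTf)\ra .
\label{eq:square}
\end{equation}
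For $\sigma=-1$ one has $F\phi=\phi$, so the solutions of $Ff=0$ are automatically orthogonal to $\phi$. Thus, for $\eps\le0$, the eigenfunctions with energy $\Sigma+\eps$ are exactly
\begin{equation}
\Psi_\eps[f]=\Phi[f]-R(\eps)Tf,\qquad F(\eps)f=0 .
\label{eq:feshbach}
\end{equation}
The operator $U(\eps)$ is real, symmetric and rotation invariant. We can therefore take the radial part of $f$ to be real.

\begin{lemma}\label{lem:bounds}
For every real $s$ and $\Sigma\le\eps\le0$,
\begin{gather*}
\|Tf\|_s\lesssim\|f\|_{s-2},\qquad \|R(\eps)v\|_s\lesssim\|v\|_s,\qquad \|\nabla R(\eps)v\|\lesssim\|v\|,\\
\|U(\eps)f\|_{s+4}\lesssim\|f\|_s,\qquad \|[U(\eps)-U(0)]f\|_{s+4}\lesssim|\eps|\,\|f\|_s .
\end{gather*}
\end{lemma}

\begin{proof}
Since $Q\phi=0$, we have $\Pi V(\phi\otimes f)=\Pi(V-\la r_2\ra^{-1})(\phi\otimes f)$. Splitting the integral at $r_1=r_2/2$ gives
\[
\int\la r_1\ra^{2|s|}\,\big|V-\la r_2\ra^{-1}\big|^2\phi(x_1)^2\,dx_1\lesssim\la r_2\ra^{-4}.
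\]
As $\Pi$ is bounded in every weighted space, the bound on $T$ follows.

For $R$ we use the argument of Combes and Thomas~\cite{combes}. Let $P_j$ be $P$ acting on electron $j$. The operator
\[
\tilde H=h^{(1)}+h^{(2)}+Z^2(P_1+P_2)+\Pi V\Pi-\Sigma-\eps
\]
commutes with $\Pi$, satisfies $\tilde H\ge Z^2/4$, and equals $R^{-1}$ on the range of $\Pi$. It differs from $H$ by a polynomial in the bounded operators $P_j$, $VP_j$ and $P_jV$. This gives the gradient bound.

Let $\Theta$ be real and bounded, with $|\nabla\Theta|\le\delta$. The kernels of $P_j$, $VP_j$ and $P_jV$ decay exponentially, so conjugation by $e^\Theta$ changes each of these operators by $O(\delta)$ in norm. For small $\delta$ it follows that ${\rm Re}\la v,e^\Theta\tilde He^{-\Theta}v\ra\ge Z^2\|v\|^2/8$. Hence $\|e^\Theta Rv\|\lesssim\|e^\Theta v\|$. Take $\Theta=s\log\big(|s|/\delta+\min(\la X\ra,N)\big)$ and let $N\to\infty$.

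Finally, $K$ and $P$ are bounded between any two weighted spaces. The bounds on $U$ now follow by duality and the resolvent identity.
\end{proof}

For real $\ell>-\frac12$, the radial Coulomb operator
\[
h_\ell=-\frac12\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{2r^2}-\frac\zeta r
\]
has the negative eigenvalues $-\zeta^2/[2(\ell+j)^2]$, $j=1,2,\dots$. On reduced radial functions, $F=h_L-\eps+\tilde U$ with $\tilde U=J-1/r+U$.

\begin{lemma}\label{lem:count}
Each sector has infinitely many bound states. At fixed $L$, $\nu_n=n+O(1)$. For large $L$, $|\nu_n-n|\lesssim1/L$ for all $n$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:square}), the number of levels below $\Sigma+\eps$ equals the number of negative eigenvalues of $F(\eps)$. By Lemma~\ref{lem:bounds},
\[
\pm\tilde U\le C\la r\ra^{-4}+(Z+1/r)e^{-2Zr}\le C'/r^2 .
\]
For large $L$, $F+\eps$ thus lies between two operators $h_\ell$ with $|\ell-L|\lesssim1/L$, and the min-max principle gives the last claim.

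At fixed $L$, the same upper bound gives at least $\nu-O(1)$ levels. For the other direction, replace $\tilde U$ by its first lower bound above, and impose $f(r_0)=0$ at a large fixed $r_0$. This condition changes the count by at most one. The interval $(0,r_0)$ contributes $O(1)$ eigenvalues. On $(r_0,\infty)$ the operator is bounded below by $h_{-1/4}-\eps$, so it contributes at most $\nu+O(1)$.
\end{proof}

We next relate $p$, $d$ and $S_*$ to $f$ and $w$. Let $s_k(w)$ be the Schmidt coefficients of $w$, in decreasing order. We use Mirsky's inequality~\cite{mirsky}, $\sum_k|s_k(w)-s_k(w')|^2\le\|w-w'\|^2$.

\begin{lemma}\label{lem:schmidt}
Let $\Psi=\Phi[f]+w$ be normalized, with $\|w\|\le\frac1{10}$ and $|\la\phi,f\ra|\le\frac1{10}$. Put $\hat f=Qf/\|Qf\|$ and $\eta=\big\|\int\hat f^*(x_2)\,w(\cdot,x_2)\,dx_2\big\|$. Then
\[
\lambda_{k+2}\le s_k(w)^2,\qquad \sum_k\big|\sqrt{\lambda_{k+2}}-s_k(w)\big|^2\lesssim\eta^2,\qquad d=|\la\phi,f\ra|\,\|f\|+O(\eta).
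\]
\end{lemma}

\begin{proof}
The first bound holds because $\Phi[f]$ has rank two. Let $w'$ be obtained from $w$ by projecting out $\hat f$ in both variables, so that $\|w-w'\|\le2\eta$. The terms of $\Phi[f]+w'$ involve orthogonal sets of orbitals. Its Schmidt coefficients are therefore those of $w'$, together with those of $\Phi[f]$. A $2\times2$ computation gives $(\|f\|\pm|\la\phi,f\ra|)/\sqrt2$ for the latter, and these are the two largest. Now apply Mirsky's inequality.
\end{proof}

The entropy is not continuous in infinite dimensions, so we also need to control the small eigenvalues. The $k$-th eigenvalue of $-\Delta+r^2$ in three dimensions is $\asymp k^{1/3}$. For $w=-R(\eps)Tf$, the variational principle and Lemma~\ref{lem:bounds} then give
\begin{equation}
\sum_kk^{1/3}s_k(w)^2\lesssim\|\nabla w\|^2+\|w\|_1^2\lesssim\|f\|_{-1}^2 .
\label{eq:moment}
\end{equation}

\begin{lemma}\label{lem:cont}
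Let $x,y$ be unit vectors in $\ell^2$ with non-negative entries, such that $\sum k^{1/3}x_k^2$ and $\sum k^{1/3}y_k^2$ are at most $\Gamma$, where $\Gamma\ge2$. Then the entropies of $(x_k^2)$ and $(y_k^2)$ differ by $O(\|x-y\|\log\Gamma)$.
\end{lemma}

\begin{proof}
A point $z$ of the segment from $x$ to $y$ obeys $\|z\|\le1$ and $\sum k^{1/3}z_k^2\le\Gamma$. The terms with $z_k\le1/k$ contribute $O(1)$ to $\sum z_k^2\log^2z_k$. For the other terms, $\log^2z_k\le\log^2k\lesssim\log^2\Gamma+k^{1/3}/\Gamma$. Hence the gradient of $\sum z_k^2\log z_k^2$ has norm $O(\log\Gamma)$ along the segment.
\end{proof}

\section{Analytical results}

We first consider a fixed Rydberg series.

\begin{theorem}\label{thm:fixed}
Fix $Z>1$ and a sector. There are a number $a\ge0$, which vanishes outside the ${}^1S$ sector, and an infinite sequence $\mu_1\ge\mu_2\ge\dots>0$ with $\sum k^{1/3}\mu_k<\infty$, such that, as $n\to\infty$,
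\begin{gather}
\lambda_{1,2}=\tfrac12\pm a\nu^{-3/2}+O(\nu^{-17/6}),\qquad \sum_k|\nu^3\lambda_{k+2}-\mu_k|=O(\nu^{-4/3}),\label{eq:spectrum}\\
S=1+\frac{3b\log_2\nu+c}{\nu^3}+O(\nu^{-13/3}\log\nu),\qquad S_{\rm lin}=\frac12+\frac{b-2a^2}{\nu^3}+O(\nu^{-13/3}).\label{eq:main}
\end{gather}
Here
\[
b=\sum_k\mu_k>0,\qquad c=(b-2a^2)\log_2e-\sum_k\mu_k\log_2(2\mu_k).
\]
For all large $n$ the levels are simple within the sector, $S>1$, and $E$ is strictly decreasing in $n$.
\end{theorem}

The constants are identified in Eq.~(\ref{eq:constants}) below. Since $\nu=n+O(1)$, Eq.~(\ref{eq:intro}) follows.

For large $L$ everything is explicit. Let $\chi$ be the normalized hydrogenic state $nLM$ for the charge $\zeta$. We recall that~\cite{bethe}
\begin{equation}
\|\chi/r\|^2=\frac{\zeta^2}{n^3(L+\frac12)},\qquad
\varrho^2:=\|\chi/r^2\|^2=\frac{\zeta^4\,[3n^2-L(L+1)]}{2n^5(L-\frac12)L(L+\frac12)(L+1)(L+\frac32)} .
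\label{eq:hydrogen}
\end{equation}
Let $\theta_j$ be the mean value of $x_j^2/r^2$ in this state, where $j=1,2,3$ labels Cartesian components:
\[
\theta_3=\frac{2L(L+1)-2M^2-1}{(2L-1)(2L+3)},\qquad \theta_1=\theta_2=\frac{1-\theta_3}2 .
\]

\begin{theorem}\label{thm:large}
Fix $Z>1$. For all sufficiently large $L$, uniformly in $n>L$, $M$ and $\sigma$,
\begin{gather}
p=\frac{43}{8Z^6}\,\varrho^2\,\big[1+O(L^{-2})\big],\qquad S_{\rm lin}=\tfrac12+p\,\big[1+O(L^{-4})\big],\\
S=1+p\Big[\log_2\frac ep-\sum_{j=1}^3\theta_j\log_2\theta_j+O(L^{-2}\log L)\Big].
\end{gather}
\end{theorem}

Letting $n\to\infty$ shows that $b=129\,\zeta^4\,[1+O(1/L)]/(16Z^6L^5)$. For the circular states of helium ($Z=2$, $M=L=n-1$) we obtain
\begin{equation}
E=\frac{43}{512\,n^8}\Big[8\log_2n+\log_2\frac{1024\,e}{43}+O\Big(\frac{\log n}n\Big)\Big].
\end{equation}
Theorem~\ref{thm:large} covers all but finitely many sectors, and Theorem~\ref{thm:fixed} covers each remaining one. This gives a statement about the whole discrete spectrum.

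\begin{corollary}
Fix $Z>1$. Every excited bound state with definite $L$, $M$ and $\sigma$ satisfies $E\le C_Z\,n^{-3}\log n$. Only finitely many of these states have $S\le1$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:fixed}}

Quantum defect theory~\cite{seaton} suggests that, near the core, a Rydberg state is $\nu^{-3/2}$ times a threshold solution. We need this with an error estimate and for the full two-electron wavefunction, so we prove it in Steps 1--4. Here $\nu$ is large, and the constants may depend on the sector.

\paragraph{Step 1: a priori bounds.}
We use the same letter $f$ for the real reduced radial function. Equation~(\ref{eq:feshbach}) becomes
\begin{equation}
f''+qf=2g,\qquad q=\frac{2\zeta}r-\kappa^2+q_1,\qquad q_1=2\Big(Z+\frac1r\Big)e^{-2Zr}-\frac{L(L+1)}{r^2},
\label{eq:radial}
\end{equation}
with $g=U(\eps)f$ and $f(0)=0$. For any $g$ and any smooth function $\alpha(r)$, differentiation gives the hypervirial identity
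\begin{equation}
\begin{split}
I_\alpha&:=\alpha(f'^2+qf^2)-\alpha'ff'+\tfrac12\alpha''f^2,\\
I_\alpha'&=\big(2q\alpha'+q'\alpha+\tfrac12\alpha'''\big)f^2+(4\alpha f'-2\alpha'f)\,g .
\end{split}
\label{eq:virial}
\end{equation}
We put
\[
\omega_\alpha=2q_1\alpha'+q_1'\alpha+\tfrac12\alpha''',\qquad m[f]=\big(r^{1/2}f'^2+r^{-1/2}f^2\big)^{1/2},\qquad r_*=\zeta/\kappa^2\asymp\nu^2 .
\]

\begin{lemma}\label{lem:apriori}
Let $f$ be a real solution of Eq.~(\ref{eq:radial}), with any $g\in L^2_{\rm loc}$. For $1\le r\le r_*$, and for all $r\ge1$ if $\kappa=0$,
\[
m[f](r)\lesssim B(r):=|f(1)|+|f'(1)|+\int_1^rt^{1/4}|g|\,dt .
\]
If $\kappa>0$ and $f,f',g\in L^2(1,\infty)$, then
\[
\int_{r_*}^\infty(f^2+\nu^2f'^2)\,dr\lesssim\nu^3\bar B^2,\qquad \bar B=B(r_*)+\nu^{3/2}\|g\|_{L^2(r_*,\infty)} .
\]
\end{lemma}

\begin{proof}
For $\alpha=\sqrt r$, the coefficient of $f^2$ in $I_\alpha'$ is $\omega_{\sqrt r}-\kappa^2r^{-1/2}$, and $\omega_{\sqrt r}=O(r^{-5/2})$. If $r_0$ is a large constant, then on $[r_0,r_*]$ we have $I_\alpha\asymp m[f]^2$ and $I_\alpha'\le Cr^{-2}I_\alpha+Cr^{1/4}|g|\sqrt{I_\alpha}$. Gr\"onwall's inequality, applied there and to Eq.~(\ref{eq:radial}) on $[1,r_0]$, proves the first bound.

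For the second, let all integrals be over $(r_*,\infty)$, and put $N^2=\int(f^2+\kappa^{-2}f'^2)$ and $Y^2=\int f^2/r^2$. Since $-q'\ge\zeta/r^2$ there, the choice $\alpha=1$ gives
\[
Y^2\lesssim\kappa\bar B^2+\kappa^{5/2}\bar BN .
\]
Multiplying Eq.~(\ref{eq:radial}) by $f$ and integrating gives
\[
\kappa^2N^2\lesssim YN+\bar B^2+\kappa^{3/2}\bar BN .
\]
Together these imply $\kappa^2N^2\lesssim\kappa^{-1}\bar B^2+\kappa^{1/2}\bar BN$, that is, $N\lesssim\kappa^{-3/2}\bar B$.
\end{proof}

Until the end of Step 4, we normalize the function $f$ of a bound state by $\|f\|_{-2}=1$. Then $\|g\|_2\lesssim1$ by Lemma~\ref{lem:bounds}. Also $|f(1)|+|f'(1)|$ is bounded by the $L^2(\frac12,2)$ norms of $f$ and $g$. Hence $\bar B\lesssim1$, and
\begin{equation}
m[f]\lesssim1\ \text{ on }[1,r_*],\qquad \int_{r_*}^\infty(f^2+\nu^2f'^2)\,dr\lesssim\nu^3,\qquad \|f\|_{-1}\lesssim1 .
\label{eq:apriori}
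\end{equation}

\paragraph{Step 2: solutions at the threshold.}
Let $q_0$ be $q$ at $\kappa=0$. Let $y_1,y_2$ solve $y''+q_0y=0$, with $y_1\sim r^{L+1}$ at the origin and $y_1'y_2-y_1y_2'=1$. Then $y_2\asymp r^{-L}$ near the origin, up to sign, and $m[y_j]\lesssim1$ for $r\ge1$. Define
\[
(Gg)(r)=2y_1(r)\int_1^ry_2\,g\,dt-2y_2(r)\int_0^ry_1\,g\,dt .
\]
The solutions of $f''+q_0f=2g$ with $f(0)=0$ are $f=Gg+\tau y_1$, $\tau\in\mathbb R$. They satisfy $f=O(r)$ and $f'=O(1)$ at the origin. The kernel of $G$ is $O(\la r\ra^{1/4}\la t\ra^{1/4})$ and vanishes for $t>\max(r,1)$. In particular, $G$ is Hilbert--Schmidt from $L^2_2$ to $L^2_{-2}$.

Let $\N$ be the space of real $f\in L^2_{-2}$ with $f''+q_0f=2U(0)f$ and $f(0)=0$. Since $GU(0)$ is compact on $L^2_{-2}$, the map $(f,\tau)\mapsto f-GU(0)f-\tau y_1$ has closed range and finite-dimensional kernel. Therefore $\dim\N<\infty$, and for all real $f\in L^2_{-2}$,
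\begin{equation}
{\rm dist}_{L^2_{-2}}(f,\N)\lesssim\inf_\tau\|f-GU(0)f-\tau y_1\|_{-2}.
\label{eq:fredholm}
\end{equation}

For $f\in\N$, write $(f,f')=\xi_1(r)(y_1,y_1')+\xi_2(r)(y_2,y_2')$. Then $|\xi(r)|\asymp m[f](r)$ and $|\xi'|\lesssim r^{1/4}|U(0)f|$ for $r\ge1$. Hence $\xi(r)$ has a limit $\xi[f]$ at infinity, and $f\in L^2_{-1}$. By Eq.~(\ref{eq:virial}), the limit
\begin{equation}
A[f]=\lim_{r\to\infty}I_{\sqrt r}=\lim_{r\to\infty}\sqrt r\,\Big(f'^2+\frac{2\zeta}rf^2\Big)
\end{equation}
also exists, and $A[f]\asymp|\xi[f]|^2$. The Wronskian of $f,\tilde f\in\N$ vanishes at the origin. Its derivative is $2[fU(0)\tilde f-\tilde fU(0)f]$, whose integral is zero by symmetry. So $\xi[f]$ and $\xi[\tilde f]$ are parallel, and the subspace $\N_0=\{f\in\N:\xi[f]=0\}$ has codimension at most one.

We do not assume that $\N_0$ is trivial. If $f\in\N_0\cap L^2_s$ with $s\ge-2$, then
\[
|f(r)|\lesssim r^{1/4}\int_r^\infty t^{1/4}|U(0)f|\,dt\lesssim r^{-s-3},
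\]
so $f\in L^2_{s+2}$. Thus a non-zero $f\in\N_0$ lies in every $L^2_s$, and $\Psi_0[f]$ is a square-integrable eigenfunction with energy $\Sigma$. The pairing $\la\Psi_0[\tilde f],\Psi_0[f]\ra$, with $\tilde f\in\N_0$, is continuous in $f\in L^2_{-2}$ and positive definite on $\N_0$. Let $\N_1$ be the orthogonal complement of $\N_0$ in $\N$ for this pairing. Then $\N=\N_0\oplus\N_1$, $\dim\N_1\le1$, and $A>0$ on $\N_1\setminus\{0\}$.

\paragraph{Step 3: convergence near the core.}
For a bound state we have $f=GU(0)f+\tau y_1+f_{\rm rem}$, where
\[
f_{\rm rem}=G\big[(U(\eps)-U(0))f+\tfrac12\kappa^2f\big].
\]
By Eq.~(\ref{eq:apriori}), $|f_{\rm rem}|\lesssim\kappa^2\la r\ra^{7/4}$ for $r\le r_*$. Restricting the decomposition to $(0,1)$ then shows that $\tau=O(1)$.

Put $\bar r=\nu^{4/3}$. The interval $(0,\bar r)$ contributes $O(\kappa^4\bar r^{1/2})$ to $\|f_{\rm rem}\|_{-2}^2$. On $(\bar r,\infty)$ we estimate $f$, $GU(0)f$ and $\tau y_1$ separately, and each contributes $O(\bar r^{-5/2})$. Hence $\|f_{\rm rem}\|_{-2}\lesssim\nu^{-5/3}$. By Eq.~(\ref{eq:fredholm}), $f=f_0+f_1+O(\nu^{-5/3})$ in $L^2_{-2}$, with $f_j\in\N_j$.

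The bound state $\Psi_\eps[f]=\Psi_0[f]+O(\kappa^2)$ is orthogonal to $\Psi_0[\tilde f]$ for every $\tilde f\in\N_0$. This forces $f_0=O(\nu^{-5/3})$, so that
\begin{equation}
\|f-f_1\|_{-2}\lesssim\nu^{-5/3}.
\label{eq:local}
\end{equation}
In particular, $\dim\N_1=1$. With $g_1=U(0)f_1$ we have $\|g-g_1\|_2\lesssim\nu^{-5/3}$. The difference $f-f_1$ solves Eq.~(\ref{eq:radial}) at $\kappa=0$, with source $g-g_1+\kappa^2f/2$. Lemma~\ref{lem:apriori} then gives
\begin{equation}
m[f-f_1]\lesssim\nu^{-5/3}+\kappa^2r^{3/2},\qquad1\le r\le r_* .
\label{eq:pointwise}
\end{equation}

\paragraph{Step 4: the norm.}
We now choose $\alpha$ so that Eq.~(\ref{eq:virial}) produces $\int f^2$. For $z>0$ let
\[
\hat\alpha(z)=\frac{\sqrt z}2\int_0^1\Big(\frac{1-t+zt}t\Big)^{1/2}dt .
\]
For $z<1$ a change of variable gives
\[
\hat\alpha(z)=\frac12\Big(\frac z{1-z}\Big)^{1/2}\int_z^1\Big(\frac t{1-t}\Big)^{1/2}dt .
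\]
This shows that $2(1/z-1)\hat\alpha'-\hat\alpha/z^2=-1$ for $z<1$, and hence for all $z>0$ by analyticity. It also shows that $\hat\alpha=\frac\pi4\sqrt z+O(z^{3/2})$ at the origin, as a convergent series in $\sqrt z$. The first representation gives $|\hat\alpha^{(j)}|\lesssim z^{1-j}$ for $z\ge\frac12$.

Set
\[
\alpha(r)=\frac{2r_*}{\kappa^2}\,\hat\alpha\Big(\frac r{2r_*}\Big),\qquad \Lambda=\frac{\pi\sqrt{2\zeta}}{4\kappa^3}.
\]
The coefficient of $f^2$ in $I_\alpha'$ is then $-1+\omega_\alpha$. For $0\le j\le3$,
\begin{equation}
\big|(\alpha/\Lambda-\sqrt r)^{(j)}\big|\lesssim\nu^{-2}r^{3/2-j}\quad(r\le r_*),\qquad
\big|\alpha^{(j)}/\Lambda\big|\lesssim\nu^{-1}r^{1-j}\quad(r\ge r_*).
\label{eq:alpha}
\end{equation}
Since $f,f'\in L^2$, $I_\alpha$ tends to zero along a sequence $r\to\infty$. We integrate Eq.~(\ref{eq:virial}) once for $f$ with this $\alpha$, and once for $f_1$ with $\sqrt r$:
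\begin{align*}
\int_1^\infty f^2&=I_\alpha[f](1)+\int_1^\infty\big[\omega_\alpha f^2+(4\alpha f'-2\alpha'f)g\big],\\
A[f_1]&=I_{\sqrt r}[f_1](1)+\int_1^\infty\big[\omega_{\sqrt r}f_1^2+(4r^{1/2}f_1'-r^{-1/2}f_1)g_1\big].
\end{align*}
Divide the first line by $\Lambda$ and compare it with the second, using Eqs.~(\ref{eq:apriori}), (\ref{eq:pointwise}) and (\ref{eq:alpha}).

The boundary terms differ by $O(\nu^{-5/3})$. In the first line, the region $r>r_*$ contributes $O(\nu^{-2})$. The remaining integrals over $r>\bar r$ are, in both lines, at most a constant times
\[
\int_{\bar r}^\infty\big[r^{-2}+r^{1/4}(|g|+|g_1|)\big]\lesssim\bar r^{-1}=\nu^{-4/3}.
\]
On $[1,\bar r]$, replacing $\alpha/\Lambda$ by $\sqrt r$ costs at most a constant times $\nu^{-2}\int_1^{\bar r}(r^{-1}+r^{5/4}|g|)\lesssim\nu^{-2}\log\nu$. Replacing $f,g$ by $f_1,g_1$ costs at most a constant times
\[
\int_1^{\bar r}\big[(r^{-2}+r^{1/4}|g_1|)\,m[f-f_1]+r^{1/4}|g-g_1|\big]\lesssim\nu^{-5/3}+\kappa^2\bar r^{1/2}\lesssim\nu^{-4/3}.
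\]
Since $\|\Psi_\eps[f]\|^2=\int_1^\infty f^2+O(1)$, we conclude that
\[
\|\Psi_\eps[f]\|^2=\Lambda\,\big[A[f_1]+O(\nu^{-4/3})\big].
\]

Let $f_\infty\in\N_1$ be fixed, up to sign, by $A[f_\infty]=(2\zeta)^{5/2}/(2\pi)$, so that $\Lambda A[f_\infty]=\nu^3$. From now on $\Psi_n=\Phi[f_n]+w_n$ has unit norm. With a suitable choice of its sign, Eqs.~(\ref{eq:apriori}) and (\ref{eq:local}) become
\begin{equation}
\|\nu^{3/2}f_n-f_\infty\|_{-2}\lesssim\nu^{-4/3},\qquad \|\nu^{3/2}f_n\|_{-1}\lesssim1 .
\label{eq:convergence}
\end{equation}

\paragraph{Step 5: level spacing.}
Take two orthogonal bound states with $\delta=\tilde\nu-\nu\in[0,1]$. Let $f,\tilde f$ be their radial functions, rescaled as in Eq.~(\ref{eq:convergence}). Then $\tilde f-f$ solves Eq.~(\ref{eq:radial}) with source $\tilde g-g+(\tilde\kappa^2-\kappa^2)\tilde f/2$, where $\|\tilde g-g\|_2\lesssim\nu^{-4/3}$ and $|\tilde\kappa^2-\kappa^2|\lesssim\delta\nu^{-3}$. Lemma~\ref{lem:apriori} applies with $\bar B\lesssim\nu^{-4/3}+\delta$, and gives
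\[
\|\tilde f-f\|^2\lesssim\nu^3(\nu^{-4/3}+\delta)^2 .
\]
On the other hand, orthogonality of the two states implies $\la f,\tilde f\ra=O(1)$, so $\|\tilde f-f\|^2\gtrsim\nu^3$. Hence $\delta\gtrsim1$. The high levels are therefore simple, and $\nu_{n+1}-\nu_n\gtrsim1$.

\paragraph{Step 6: the limiting spectrum.}
Define
\begin{equation}
w_\infty=-R(0)Tf_\infty,\qquad \mu_k=s_k(w_\infty)^2,\qquad a=|\la\phi,f_\infty\ra| .
\label{eq:constants}
\end{equation}
Then $a=0$ unless $L=0$ and $\sigma=1$. Equation~(\ref{eq:moment}) gives $\sum k^{1/3}\mu_k<\infty$. By Eq.~(\ref{eq:convergence}) and Lemma~\ref{lem:bounds},
\begin{equation}
\|\nu^{3/2}w_n-w_\infty\|\lesssim\nu^{-4/3}.
\label{eq:w}
\end{equation}

We claim that all $\mu_k$ are positive. The idea, that the Coulomb singularity is incompatible with finite rank, is that of Ref.~\cite{friesecke}. The function $\Psi_\infty=\Phi[f_\infty]+w_\infty$ is non-zero, and it is the $L^2_{\rm loc}$ limit of $\nu^{3/2}\Psi_n$. It therefore solves $H\Psi_\infty=\Sigma\Psi_\infty$ as a distribution, and by elliptic regularity it is real analytic where $r_1r_2r_{12}\ne0$.

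Suppose that $\Psi_\infty=\sum_{i=1}^N\psi_i\otimes\tilde\psi_i$, with both families linearly independent. Fix $x\ne0$. The $\tilde\psi_i$ remain independent outside small balls around $x$ and $0$, so there are test functions $\vartheta_i$ supported there with $\int\vartheta_i\tilde\psi_j=\delta_{ij}$. Then $\psi_i=\int\vartheta_i(x_2)\Psi_\infty(\cdot,x_2)\,dx_2$ is analytic near $x$. The same holds for the $\tilde\psi_i$. Thus $\Psi_\infty$ is analytic on the connected set $r_1r_2\ne0$, including the diagonal.

Now $\Psi_\infty=r_{12}\,(\Sigma-h^{(1)}-h^{(2)})\Psi_\infty$. On a line $x_2=x$, $x_1=x+t\mathbf e$, with $\mathbf e$ a unit vector, this says that an analytic function of $t$ equals $|t|$ times another one. Both must then vanish near $t=0$. So $\Psi_\infty$ vanishes near the diagonal, and hence everywhere, which is a contradiction. Therefore $\Psi_\infty$, and with it $w_\infty$, has infinite rank.

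\paragraph{Step 7: the entropies.}
In Lemma~\ref{lem:schmidt} we have $\eta\le\|w_n\|_1\|\hat f_n\|_{-1}\lesssim\nu^{-3}$, by Eqs.~(\ref{eq:moment}) and (\ref{eq:convergence}). With Eq.~(\ref{eq:w}) and Mirsky's inequality, that lemma shows that $(\nu^{3/2}\sqrt{\lambda_{k+2}})_k$ is within $O(\nu^{-4/3})$ of $(\sqrt{\mu_k})_k$ in $\ell^2$. It also gives $d=a\nu^{-3/2}+O(\nu^{-17/6})$. This proves Eq.~(\ref{eq:spectrum}), and $p=b\nu^{-3}[1+O(\nu^{-4/3})]$.

By Eq.~(\ref{eq:moment}), Lemma~\ref{lem:cont} applies with $\Gamma=O(1)$. Thus $S_*$ is within $O(\nu^{-4/3})$ of the entropy of $(\mu_k/b)$. Inserting these values in Eq.~(\ref{eq:expansion}) gives Eq.~(\ref{eq:main}).

Since $b>0$, we have $S>1$ for large $n$. By Step 5, the term $(3b\log_2\nu+c)/\nu^3$ drops by at least a constant times $\nu^{-4}\log\nu$ from one level to the next. This exceeds the remainder in Eq.~(\ref{eq:main}), so $E$ is eventually strictly decreasing. \qed

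\subsection{Proof of Theorem~\ref{thm:large}}

Here the constants depend only on $Z$, $L$ is large, and $\Psi=\Phi[f]+w$ has unit norm. By Eq.~(\ref{eq:hydrogen}), $\varrho\asymp n^{-3/2}L^{-5/2}$ and $\|\chi/r\|\asymp L^2\varrho$. Let $\eps_n=-\zeta^2/(2n^2)$. Lemma~\ref{lem:count} gives $|\eps-\eps_n|\lesssim n^{-3}L^{-1}$.

\paragraph{Step 1: the centrifugal barrier.}
Suppose that $v$ has angular momentum $L$ and that $(h_L-\eps')v=\gamma$ with $\eps'<0$. Taking the scalar product with $r^{-2s}v$ gives, in three-dimensional notation,
\[
\tfrac12\|\nabla(r^{-s}v)\|^2\le\tfrac{s^2}2\|r^{-s-1}v\|^2+\|r^{-s-1}v\|\big(\zeta\|r^{-s}v\|+\|r^{1-s}\gamma\|\big).
\]
Since $\|\nabla(r^{-s}v)\|\ge L\|r^{-s-1}v\|$, we obtain, for $s\le3$,
\begin{equation}
L\|r^{-s-1}v\|+\|r^{-s}\nabla v\|\lesssim L^{-1}\big(\|r^{-s}v\|+\|r^{1-s}\gamma\|\big).
\label{eq:barrier}
\end{equation}
We use this with $s=1$ for functions in the Sobolev space $H^2$, for which the norms are finite by Rellich's inequality. We also use it with $s=2,3$ for $\chi$, which is $O(r^L)$ at the origin. In the latter case it gives
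\begin{equation}
\|r^{-3}\chi\|+\|r^{-3}\nabla\chi\|\lesssim L^{-2}\varrho .
\label{eq:chi}
\end{equation}

\paragraph{Step 2: the outer electron is hydrogenic.}
Let $\eps_\pm=-\zeta^2/[2(n\pm\frac12)^2]$ and $G_\pm=(h_L-\eps_\pm)^{-1}$. By Hardy's inequality, $r^{-1}G_\pm r^{-1}$ is bounded and self-adjoint. For real $|t|\le L/2$ we have $h_L+t/r^2=h_\ell$ with $|\ell-L|<\frac12$, and $\eps_\pm$ is not in the spectrum of this operator. By the resolvent identity, $1+t\,r^{-1}G_\pm r^{-1}$ is invertible for all these $t$. Hence
\begin{equation}
\|r^{-1}G_\pm r^{-1}\|\le2/L .
\end{equation}
For $x\ne\eps_n$ in the spectrum of $h_L$, we have $(x-\eps_+)(x-\eps_-)\asymp(x-\eps_+)^2\asymp(x-\eps)^2$. Also $G_+G_-=(G_+-G_-)/(\eps_+-\eps_-)$. The spectral theorem and Eq.~(\ref{eq:hydrogen}) then give
\begin{equation}
\|G_+\gamma\|^2\lesssim|\la\gamma,G_+G_-\gamma\ra|+n^6|\la\chi,\gamma\ra|^2\lesssim n^3L^{-1}\|r\gamma\|^2 .
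\end{equation}
By duality, $\|r^{-1}G_+\|\lesssim n^{3/2}L^{-1/2}$.

Now $(h_L-\eps)f=\gamma:=-\tilde Uf$, and Lemma~\ref{lem:bounds} gives $\|\gamma\|+\|r\gamma\|\lesssim\|f/r^2\|$. Write $f=\tau\chi+v$, with $v\perp\chi$ and $\tau\ge0$. Then $(h_L-\eps)v=\gamma-\la\chi,\gamma\ra\chi$, and therefore
\[
\|v\|\lesssim\|G_+\gamma\|\lesssim n^{3/2}L^{-1/2}\|r\gamma\| .
\]
From $v=G_+[\gamma-\la\chi,\gamma\ra\chi+(\eps-\eps_+)v]$ we next obtain $\|v/r\|\lesssim L^{-1}\|r\gamma\|$. Equation~(\ref{eq:barrier}) with $s=1$ then gives $\|v/r^2\|\lesssim L^{-2}\|f/r^2\|$.

As $\tau\le1$, it follows that $\|f/r^2\|\lesssim\varrho$. Hence $\|v\|\lesssim L^{-3}$ and $\|w\|\lesssim\varrho$. The normalization $\tau^2+\|v\|^2+\|w\|^2=1$ gives $\tau=1+O(L^{-6})$. We have shown that
\begin{equation}
\|(f-\chi)/r^2\|\lesssim L^{-2}\varrho,\qquad \|f/r\|\lesssim L^2\varrho .
\label{eq:fchi}
\end{equation}

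\paragraph{Step 3: polarization of the core.}
We use the Dalgarno--Lewis functions~\cite{dalgarno}
\[
D_j=\Big(\frac1{Z^2}+\frac r{2Z}\Big)x_j\phi,\qquad (h-\Sigma)D_j=x_j\phi,\qquad \la D_i,D_j\ra=\frac{43}{8Z^6}\,\delta_{ij}.
\]
The last number is the known non-adiabatic coefficient of the polarization model of Rydberg helium~\cite{drachman}. Let $u_j=x_j\chi/r^3$, so that $\la u_i,u_j\ra=\varrho^2\theta_j\delta_{ij}$. The functions $u_j$ contain only the angular momenta $L\pm1$. They are thus orthogonal to $\phi$, to the $D_i$ and to $f$. Put
\[
w_0=-\frac1{\sqrt2}\sum_j(D_j\otimes u_j+\sigma u_j\otimes D_j).
\]
If we subtract the monopole and dipole terms from $V$ and multiply by $\phi(x_1)$, the remainder has $L^2(dx_1)$ norm $O(r_2^{-3})$ for all $r_2>0$. Therefore, by Eq.~(\ref{eq:chi}),
\[
T\chi=\frac1{\sqrt2}\sum_j(x_j\phi\otimes u_j+\sigma u_j\otimes x_j\phi)+O(L^{-2}\varrho).
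\]
Furthermore,
\[
(H-\Sigma-\eps)(D_j\otimes u_j)=x_j\phi\otimes u_j+D_j\otimes(h-\eps)u_j+V(D_j\otimes u_j).
\]
The last term has norm $O(\|u_j/r\|)$. Since $x_j/r^3$ is harmonic,
\[
(h-\eps)u_j=(\eps_n-\eps-1/r)\,u_j-\nabla(x_j/r^3)\cdot\nabla\chi .
\]
Both terms are $O(L^{-2}\varrho)$ by Eq.~(\ref{eq:chi}). Hence $(\Pi H\Pi-\Sigma-\eps)w_0=-T\chi+O(L^{-2}\varrho)$. Together with Eq.~(\ref{eq:fchi}) and Lemma~\ref{lem:bounds}, this gives
\[
\|w-w_0\|\lesssim L^{-2}\varrho .
\]

The squared Schmidt coefficients of $w_0$ are $43\varrho^2\theta_j/(16Z^6)$, each occurring twice. In Lemma~\ref{lem:schmidt}, $\la\phi,f\ra=0$, and $\eta\le\|w-w_0\|$ because $f$ is orthogonal to all $D_j$ and $u_j$. This gives the stated value of $p$, and $d^2\lesssim L^{-4}p$. By Eqs.~(\ref{eq:moment}) and (\ref{eq:fchi}), Lemma~\ref{lem:cont} applies with $\Gamma\asymp L^4$. It yields
\[
S_*=1-\sum_j\theta_j\log_2\theta_j+O(L^{-2}\log L).
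\]
Since $p\lesssim L^{-8}$, Eq.~(\ref{eq:expansion}) completes the proof. \qed

\subsection{Comparison with earlier work}

Equation~(\ref{eq:expansion}) shows why the singlet and triplet $S$ series look so different at small $n$. In a triplet the two leading eigenvalues are equal, and the interaction can only raise the entropy. In a ${}^1S$ state they are split, and this lowers $S$ by $2a^2\nu^{-3}\log_2e$. The positive contribution of the small eigenvalues carries an extra logarithm, so it always prevails in the end. Given that the computed singlet entropies are below $1$~\cite{bss,linho}, $S-1$ must change sign along the series. The steep fitted exponent $-4.41$ is consistent with the approach to this zero. The linear entropy has no logarithmic term, and so need not follow the von Neumann entropy across its limiting value.

As an illustration, which plays no role in the proofs, we rescale the values published in Tables VIII and IX of Ref.~\cite{linho} for $n=4,5,6$. The quantity $\nu^3(S_{\rm lin}-\frac12)$ should tend to a constant. It equals $1.35$, $1.31$ and $1.27$ times $10^{-3}$ for the triplets, and $-0.062$, $-0.061$ and $-0.060$ for the singlets. The quantity $\nu^3(S-1)$ should instead grow linearly in $\log\nu$. For the singlets it equals $-0.0189$, $-0.0106$ and $-0.0045$. Extrapolation of these three numbers suggests that the change of sign occurs before $n=10$.

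\section{Conclusions}

We have determined the asymptotic entanglement spectrum of every Rydberg series of two-electron atoms with $Z>1$. The orbital entanglement decays as $n^{-3}\log n$, with a strictly positive coefficient, and the decay is eventually monotonic. The same rate bounds the entanglement of all excited bound states. At large angular momentum the entanglement is due to the dipole polarization of the core, and is given by a closed formula.

For small $L$, the constants are characterized by Eq.~(\ref{eq:constants}), but we have not evaluated them. Nor do our estimates locate the value of $n$ beyond which the decay is monotonic. A single numerical solution at the threshold would provide the constants for a whole series. The extension to heavier atoms remains open, since there the core is itself entangled and its reduced density matrix has infinite rank.

\end{document}
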